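\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The topology of monotone Lagrangians in cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine the diffeomorphism types of the closed orientable monotone Lagrangians in $T^*Q$, when $Q$ is $S^3$ or any closed orientable aspherical 3-manifold. Apart from the products $S^1\times\Sigma_g$, which occur in a Darboux ball, they are the connected sums of $Q$ with $k$ copies of $S^1\times S^2$, where $k$ is arbitrary for the sphere and even in the aspherical case. For every $n\geq3$, we show that a non-exact orientable spin monotone Lagrangian in $T^*S^n$ with minimal Maslov number at least $n$ is homeomorphic to $S^1\times S^{n-1}$. For odd $n$, infinitely many homotopy types occur with minimal Maslov number $n-1$.

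\tableofcontents

\section{Introduction}

Let $Q$ be a closed connected manifold and let $\lambda=p\,dq$ be the Liouville form on $T^*Q$. Let $L\subset T^*Q$ be a closed connected Lagrangian. If $\lambda|_L$ is exact, then $L$ has the homotopy type suggested by Arnold's nearby Lagrangian conjecture: the projection $L\to Q$ is a homotopy equivalence \cite{FSS,AboNearby,Kragh}.

We ask what replaces this statement when $L$ is {\em monotone}, that is, when
$$
[\lambda|_L]=\tau\mu\in H^1(L;\R)
$$
for some $\tau\geq0$, where $\mu\in H^1(L;\Z)$ is the Maslov class. Up to translation by a closed 1-form, this says that area and Maslov index are proportional on $H_2(T^*Q,L)$. For simply connected $Q$, it is the usual condition on disks. If $L$ is monotone and not exact, then $\mu\neq0$. We then write $N_L$ for the positive generator of $\mu(\pi_1L)$, the {\em minimal Maslov number}.

Abouzaid and Diogo \cite{AD} found split-generators for the compact monotone Fukaya category of $T^*S^n$. They are supported on the zero-section and on a family of Lagrangians $(S^1\times S^{n-1})_\tau$, for which one may substitute tori $T^3_\tau$ when $n=3$. This leaves open which manifolds can be monotone Lagrangians. Our main result answers that question for orientable Lagrangians in $T^*S^3$, and also over every orientable aspherical 3-manifold. We write $\Sigma_g$ for the closed orientable surface of genus $g$.

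\begin{theorem}\label{T:three}
Let $Q$ be either $S^3$ or a closed orientable aspherical 3-manifold. A closed connected orientable 3-manifold has a monotone Lagrangian embedding in $T^*Q$ if and only if it is diffeomorphic to
\begin{itemize}
\item $S^1\times\Sigma_g$, for some $g\geq0$; or
\item $Q\,\#\,k(S^1\times S^2)$, where $k\geq0$ is arbitrary if $Q=S^3$, and $k$ is even if $Q$ is aspherical.
\end{itemize}
\end{theorem}

Monotonicity cannot be dropped, since $Y\#(S^1\times S^2)$ has a Lagrangian embedding in $\C^3$ for every closed orientable 3-manifold $Y$ \cite{EEMS}. The proof also tells us which manifolds appear in the category of \cite{AD}.

\begin{corollary}\label{C:objects}
Consider the closed orientable monotone Lagrangians in $T^*S^3$ that have non-zero Floer cohomology for some unitary rank 1 local system over the complex Novikov field. Their diffeomorphism types are exactly $T^3$ and $S^3\,\#\,k(S^1\times S^2)$, for $k\geq0$.
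\end{corollary}

In higher dimensions, we prove the following.

\begin{theorem}\label{T:spheres}
Let $n\geq3$ and let $L\subset T^*S^n$ be a closed connected orientable spin monotone Lagrangian which is not exact. If $N_L\geq n$, then $L$ is homeomorphic to $S^1\times S^{n-1}$ and $N_L\in\{n,2n-2\}$.
\end{theorem}

The value $2n-2$ is attained by $(S^1\times S^{n-1})_\tau$. For even $n$, the value $n$ is attained in a Darboux ball \cite{PolMaslov}. For odd $n$, the hypothesis is sharp: Proposition \ref{P:examples} gives examples with $N_L=n-1$ and arbitrarily large first Betti number.

Here is an outline of the proof of Theorem \ref{T:three}. The disks of Maslov index 2 through a point of $L$, weighted by their boundary loops, define a central element $W_L\in\Z[\pi_1L]$. If $W_L\neq0$, then a known argument shows that $L$ is a product (Proposition \ref{P:product}). In $\C^3$, this is the only case. In a cotangent bundle, the work lies in the other case.

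\begin{theorem}\label{T:unobstructed}
Let $Q$ be as in Theorem \ref{T:three}, and let $L\subset T^*Q$ be a closed connected orientable non-exact monotone Lagrangian with $W_L=0$. Then $L\cong Q\,\#\,k(S^1\times S^2)$ for some $k$. If $Q$ is aspherical, then the projection $L\to Q$ has degree $\pm1$ and $k$ is even.
\end{theorem}

When $W_L=0$, every local system on $L$, of any rank, gives a module over the chains on the based loop space of $Q$, and Floer cohomology can be computed from these modules. This is the starting point of Abouzaid's argument in the exact case \cite{AboNearby}. For us, however, Floer cohomology is only $\Z/2\Z$-graded, and it can be much smaller than the cohomology of $L$. The main new observation is Lemma \ref{L:syzygy}: for a local system which is a {\em second syzygy}, the odd part of Floer cohomology is not affected by disks, and it equals $\Ext^3$ over the group ring of $\pi_1L$. These groups detect the prime summands of $L$ other than $S^1\times S^2$. We compute them using modules over a polynomial ring when $Q=S^3$, and modules over the group ring of $\pi_1Q$ when $Q$ is aspherical.

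We use standard facts about 3-manifolds, including consequences of geometrization, for which we refer to \cite{AFW}.

\begin{proof}[Proof of Theorem \ref{T:three}]
An exact $L$ is homotopy equivalent to $Q$, hence diffeomorphic to it. If $L$ is not exact, then Proposition \ref{P:product} and Theorem \ref{T:unobstructed} show that it is on the list. Conversely, each $S^1\times\Sigma_g$ has a monotone embedding in $\C^3$ \cite{EK}, and hence in $T^*Q$. The connected sums are constructed in Proposition \ref{P:examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:objects}]
If $L\cong S^1\times\Sigma_g$ with $g\geq2$, then $W_L\neq0$ by Theorem \ref{T:unobstructed}. Only powers of the circle factor have finite conjugacy class, and at most one of them has Maslov index 2. So $W_L$ is a monomial, and no rank 1 local system annihilates it. By \cite[Lemma 3.6]{AD}, Floer cohomology vanishes.

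The cases of $S^3$, $S^1\times S^2$ and $T^3$ are realized in \cite{AD}. For $k\geq2$, the Lagrangians of Proposition \ref{P:examples} have $W_L=0$ by Proposition \ref{P:product}. They have non-zero intersection number with a cotangent fiber, so their Floer cohomology is non-zero.
\end{proof}

\begin{remark}[Relation to earlier work]
Fukaya \cite{Fukaya} showed that prime orientable Lagrangians in $\C^3$ are products. The analogue for monotone Lagrangians, without primeness, is due to Evans--K\k{e}dra \cite{EK} and Damian \cite{DamianTop}. It rests on Damian's Floer homology on the universal cover \cite{DamianCover}, which we also use. Y.~Li \cite{Li} proved that a prime orientable Lagrangian in $T^*S^3$ is a product or a spherical space form.

The use of periodicity in Floer cohomology to restrict Lagrangians goes back to Seidel \cite{Seidel}, Buhovsky \cite{BuhCot} and Biran \cite{Biran}. Gadbled \cite{Gadbled} obtained restrictions on monotone Lagrangians over bases that fiber over the circle. Surgeries with areas tuned to achieve monotonicity appear in Haug's examples in $\C P^n$ \cite{Haug}. We do not treat non-orientable Lagrangians, nor 3-dimensional bases that are reducible or have non-trivial finite fundamental group.
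\end{remark}

Section \ref{S:construct} contains the constructions. Section \ref{S:wrapped} sets up the Floer theory that we need. In Section \ref{S:compute}, we prove Theorem \ref{T:spheres} and make the computations in dimension 3 that do not depend on $Q$. The last two sections are algebraic, and prove Theorem \ref{T:unobstructed} for the sphere and for aspherical bases, respectively.

\section{Monotone Lagrangians in $T^*Q$}\label{S:construct}

\subsection{Monotone surgery}

Let $Q$ be orientable, of dimension $n\geq3$. Let $\Lambda\to T^*Q$ be a closed immersed Lagrangian, possibly disconnected, with transverse double points. Assume that we are given a primitive $f$ of $\lambda$ on $\Lambda$ and a grading, which is a real lift $\theta$ of the phase \cite{Seidel}. We measure phases in the complex coordinates $q-ip$, so that in general the Maslov class is $[d\theta/\pi]$.

An {\em ordered double point} is a pair $c=(x,y)$ of distinct points of $\Lambda$ with the same image. Its {\em action} and its {\em index} are
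$$
a(c)=f(x)-f(y),\qquad i(c)=\frac n2+\frac{\theta(x)-\theta(y)}{\pi}\in\Z,
$$
where the almost complex structure has been deformed so that $T_y\Lambda=JT_x\Lambda$. The opposite ordering $\bar c$ has action $-a(c)$ and index $n-i(c)$. Suppose that $x$ and $y$ lie on sheets that are graphs of $df_1$ and $df_2$ over a connected open set. Then $i(c)$ is the Morse index of $f_1-f_2$ plus a constant that depends only on the gradings of the two sheets. The constant is zero if both have the grading obtained by deforming to the zero-section through graphs.

\begin{lemma}\label{L:surgery}
Let $\tau>0$. Suppose that each double point has an ordering $c$ such that
\begin{equation}\label{E:balanced}
i(c)\text{ is odd}\qquad\text{and}\qquad a(c)=\tau\,(i(c)-1).
\end{equation}
Then, after a small perturbation of $\Lambda$, surgery at all the double points gives an embedded orientable Lagrangian with $[\lambda]=\tau\mu$.
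\end{lemma}

\begin{proof}
Take a Darboux chart in which the branches through $x$ and $y$ are $\R^n$ and $i\R^n$. Insert the neck $\gamma\cdot S^{n-1}$ of \cite{PolSurgery}, where $\gamma$ is a curve in the first quadrant that comes in along the real axis and leaves along the imaginary axis. The phase $\arg\gamma'+(n-1)\arg\gamma$ increases by $(n-2)\pi/2$ along the neck. Let $\nu_c\in H^1$ count passages through this neck from $x$ to $y$. On the surgered Lagrangian,
$$
\mu=\sum_c(i(c)-1)\,\nu_c,\qquad[\lambda]=\sum_c(a(c)+\varepsilon_c)\,\nu_c,
$$
where $\varepsilon_c$ depends only on the neck and tends to zero with its size. The class $\mu$ is even, so the result is orientable.

Before doing surgery, perturb $\Lambda$ by the differential of $-\sum_c\varepsilon_c\beta_c$, where $\beta_c$ is a fixed bump function on $\Lambda$ that is supported near $x$ and equals 1 in a smaller neighborhood of $x$. For small necks, this creates no double points, does not move $\Lambda$ near the existing ones, and replaces $a(c)$ by $a(c)-\varepsilon_c$. We get $[\lambda]=\tau\mu$.
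\end{proof}

\subsection{Connected sums}

\begin{proposition}\label{P:examples}
Let $n\geq3$ be odd and let $m\geq0$.
\begin{enumerate}[\rm(1)]
\item For every closed orientable $n$-manifold $Q$, there is a monotone Lagrangian $Q\,\#\,2m(S^1\times S^{n-1})\subset T^*Q$ that projects with degree $1$.
\item There is a monotone Lagrangian $S^n\,\#\,(2m+1)(S^1\times S^{n-1})\subset T^*S^n$ that projects with degree $2$. For $m\geq1$, its minimal Maslov number is $n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (2). Take a Morse function $f$ on $S^n$ with $m+1$ minima at level $1-n$, with $m$ points of index 1 at level $0$, with one maximum at level $n-1$, and with no other critical points. Let $\Lambda$ be the union of the graph of $df$ and the zero-section. At the minima, order the zero-section first. At the other points, order the graph first. Then \eqref{E:balanced} holds with $\tau=1$. Joining the two spheres by $2m+2$ necks gives the stated manifold, and the formula for $\mu$ above gives its Maslov number. The case $m=0$ is \cite[Remark 1.6]{AD}.

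For (1), we work over a chart $\R^n\subset Q$. Choose a Morse function $h$ on $\R^n$, equal to $|x|^2/2$ outside a compact set, with two critical points $x_1,x_2$ on the same level and no other critical point on the line through them. The set
$$
\Lambda_0=\{(q,p)=(\nabla h(x),\nabla h(x)-x)\mid x\in\R^n\}
$$
is an embedded Lagrangian $\R^n$ that agrees with the zero-section outside a compact set. It extends to an exact graded copy of $Q$, with primitive $h-|x|^2/2+|p|^2/2$. Near $q=0$, it is a union of graphs $df_l$, one for each critical point $x_l$ of $h$, where $f_l(0)=h(x_l)$ and $df_l(0)=-x_l$. Choose coordinates $y=(y_1,y')$ centered at $q=0$, with $y_1=f_1-f_2$.

Let $o$ be the constant that relates indices to Morse indices for the first two sheets. Choose $j\in\{0,1\}$ so that $i:=j+1+o$ is odd. Take a function $\varphi$ on $\R^n$, equal to $y_1$ outside a compact set, whose critical points are $m$ points of index $j+1$ at level $i-1$ and $m$ points of index $j$ at level $i-n$. To construct it, create one cancelling pair, adjust its two critical values by a dilation and a translation, and take $m$ disjoint translates in the $y'$ directions. For small $\delta>0$, replace $f_1$ by
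$$
f_2+\delta^2\varphi(y_1/\delta^2,\,y'/\delta).
$$
The change is supported within distance $O(\delta)$ of $q=0$. There, the differential of the new function stays within $O(\delta)$ of the line through $df_1(0)$ and $df_2(0)$. So the new sheet meets only the second sheet.

We obtain $m$ double points $c$ of index $i$ and action $\delta^2(i-1)$, and $m$ double points $c'$ of index $i-1$ and action $\delta^2(i-n)$. Each $\bar c'$ has odd index $n-i+1$ and action $\delta^2(n-i)$. Lemma \ref{L:surgery} applies to the $c$ and the $\bar c'$, with $\tau=\delta^2$.
\end{proof}

\section{Wrapped Fukaya categories}\label{S:wrapped}

From now on, $Q$ is closed, connected and spin, and $L\subset T^*Q$ is closed, connected, oriented, spin, monotone and not exact. In dimension 3, spin structures exist automatically on orientable manifolds. Write $\pi=\pi_1L$ and $G=\pi_1Q$, and let $\rho\colon\pi\to G$ be induced by the projection. The number $N=N_L$ is even. Since $\mu\neq0$, the group $\pi$ is infinite.

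\subsection{Coefficients}

Let $\kk$ be a field and let $R=\kk[\pi]$. A {\em local system} is an $R$-module, of any dimension over $\kk$.

For generic $J$, count with signs the $J$-holomorphic disks of Maslov index 2 that send a boundary marked point to the basepoint of $L$. Weighting each disk by its boundary loop gives the {\em disk potential} $W_L\in\Z[\pi]$. Moving the basepoint along loops shows that $W_L$ is invariant under conjugation. It vanishes if $N>2$. With local coefficients, the square of the Floer differential is given by the action of $W_L$ \cite{DamianCover,DamianTop,Kon}. For the rest of this section, assume that $W_L=0$.

\subsection{Floer cohomology with local systems}

We denote by $HF^*(E,E')$ the $\Z/N\Z$-graded Floer cohomology of $L$ with itself, for local systems $E$ and $E'$. It is computed by the Morse complex of $L$ with coefficients in $\Hom_\kk(E,E')$, with a differential $d_0+d_1+\cdots$. Here $d_0$ is the Morse differential and $d_j$ changes the Morse degree by $1-jN$. This gives Oh's spectral sequence \cite{Oh,DamianCover,Kon}
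\begin{equation}\label{E:Oh}
H^*(L;\Hom_\kk(E,E'))\Longrightarrow HF^*(E,E').
\end{equation}
The $d_j$ are built from parallel transport maps. So the complex and its spectral sequence are natural in $E$ and $E'$, and a short exact sequence in either variable gives a long exact sequence. For $E=\kk[\pi/H]$, the left side of \eqref{E:Oh} is the cohomology of the cover $\tilde L/H$ with coefficients in $E'$. For $E=E'=\kk$, the spectral sequence is multiplicative and starts from the cup product; see \cite{BuhTori}, and \cite{BC} for signs.

\subsection{Yoneda functors}

Let $F$ be a cotangent fiber and let $\A=CW^*(F,F)$. We use two theorems of Abouzaid \cite{AboLoops,AboFibre}, both valid over $\Z$: the algebra $\A$ is quasi-isomorphic to $C_{-*}(\Omega Q)$, and there is a Hochschild cycle $\alpha$ of $\A$ whose image under the open-closed map is the unit of $SH^*(T^*Q)$. In particular,
$$
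\A\simeq\kk[u],\ \deg u=1-n,\quad\text{if }Q=S^n;\qquad\A\simeq\kk[G]\quad\text{if $Q$ is aspherical.}
$$
Let $\D$ be the cohomology category of $\Z/N\Z$-graded $A_\infty$-modules over $\A$. Write
$$
\Phi(E)=CW^*(F,(L,E))\in\D,\qquad M(E)=H^*\Phi(E).
$$
The functor $\Phi$ preserves direct sums and takes short exact sequences to exact triangles. If $E$ is finite dimensional, then so is $M(E)$. The Euler characteristic of $M(\kk)$ is $\pm\deg(L\to Q)$.

\begin{proposition}\label{P:Yoneda}
For all local systems $E$ and $E'$, the Yoneda functor gives an isomorphism
$$
HF^*(E,E')\cong\Hom^*_\D(\Phi(E),\Phi(E')),
$$
which is compatible with composition.
\end{proposition}

This combines two extensions of the generation criterion of \cite{AboCriterion}: to local systems of arbitrary rank \cite[Theorem 1.3]{AboNearby}, and to monotone Lagrangians \cite[Theorem 1.1]{RS}. Compare \cite[Proposition 3.8]{AD} and \cite[Theorem 3.4]{Kon}. No new moduli spaces are needed, but we include the argument because the combined statement is not in these references.

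\begin{proof}
We use the moduli spaces of \cite{RS} that define the $A_\infty$-operations, the maps $\mathcal{OC}$ and $\mathcal{CO}$, and the coproduct $\Delta$, together with the annuli that prove the Cardy relation. These apply to cotangent bundles, see \cite[Remark 3.1]{AD}. The fiber $F$ is exact and graded, and $[\lambda|_L]=\tau\mu$. So the energy of a curve is determined by its index and its asymptotics, all the counts are finite, and we can set the Novikov variable equal to 1. The counts are integers, so the relations between them hold over $\Z$ (as in \cite[Proposition 4.1]{AD}), and hence over $\kk$.

Following \cite{AboNearby}, take as objects the $(L,E)$ and the trivial local systems $(F,V)$, where $V$ is a graded vector space. A morphism is a finite sum of chords, each labeled by a linear map between the fibers at its endpoints. Curves are weighted by parallel transport along their boundary arcs. Each relation comes from the boundary of a compact 1-manifold, and the homotopy classes of the boundary arcs are constant on each component. So the relations continue to hold with weights. A disk bubble has Maslov index at least 2, so it appears in such a 1-manifold only when it is attached to a constant strip. These bubbles contribute $W_L=0$.

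The disks that define $\Delta(\alpha)$ have two outputs, a chord from $L$ to $F$ and a chord from $F$ to $L$, joined by a boundary arc on $L$. Weighting by parallel transport along this arc turns $\Delta(\alpha)$ into a closed morphism from $(L,E)$ to the bar complex
$$
\bigoplus_{j\geq0}\big(F,\ \Phi(E)\otimes\A[1]^{\otimes j}\big).
$$
Only finitely many words of chords occur in $\Delta(\alpha)$. By descending induction on word length, they lie in a subcomplex $\mathcal U$ that still involves finitely many words. This $\mathcal U$ is a finite twisted complex of objects $(F,V)$. By the Cardy relation, the composition of $\Delta(\alpha)$ with the evaluation map $\mathcal U\to(L,E)$ is cohomologous to $\pm\mathcal{CO}(\mathcal{OC}(\alpha))$, which is $\pm$ the unit. Hence $(L,E)$ is a summand of $\mathcal U$.

Since $L$ is compact, the complex of morphisms from $(F,V)$ to $(L,E')$ is quasi-isomorphic to $\Hom_\kk(V,\Phi(E'))$. This also computes module morphisms from $V\otimes\A$ to $\Phi(E')$. So the Yoneda map is a quasi-isomorphism on morphisms from $(F,V)$ to $(L,E')$. This property of the source object passes to cones and summands.
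\end{proof}

Call a local system {\em graded} if it has a $\Z$-grading in which $\gamma\in\pi$ acts with degree $\mu(\gamma)$, with the sign convention that makes Floer complexes $\Z$-graded. For example, $R$ is graded. For $z\in\kk^*$, let $\kk_z$ be the rank 1 local system with holonomy $\gamma\mapsto z^{\mu(\gamma)}$.

\begin{lemma}\label{L:twists}
\leavevmode
\begin{enumerate}[\rm(1)]
\item If $V$ is a $G$-module, pulled back to $L$ by $\rho$, then $M(E\otimes V)\cong M(E)\otimes V$ as $G$-modules, naturally in $V$.
\item If $E$ is graded, then $\Phi(E)$ is a $\Z$-graded module. If $E'$ is also graded, then taking the component of a given total degree is a chain map on the Floer complex of $(E,E')$. It commutes with the Yoneda map and with degree-preserving maps of local systems.
\item If $Q=S^n$, then $M(\kk_z)$ is obtained from $M(\kk)$ by rescaling the action of $u$.
\end{enumerate}
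\end{lemma}

\begin{proof}
Consider a polygon that contributes to the module structure on $\Phi(E)$. Its side on $L$ projects to a loop in $Q$ that is homotopic to the product of its inputs from $\A$. This gives (1). In the index formula for a polygon, a change in the homotopy class of a side on $L$ contributes its Maslov index. This gives (2). For (3), write $\Phi(\kk_z)=\Phi(R)\otimes_R\kk_z$ and rescale each generator by the appropriate power of $z$, given by its degree.
\end{proof}

\section{Floer cohomology computations}\label{S:compute}

\subsection{Computations in $T^*S^n$}

Let $L$ be as in Theorem \ref{T:spheres}. Since $N\geq n\geq3$, we have $W_L=0$. Write $M=M(\kk)$ and $e=\gcd(N,n-1)$. Proposition \ref{P:Yoneda} and the two-term resolution of the diagonal bimodule of $\kk[u]$ give an exact sequence
\begin{equation}\label{E:Wang}
\cdots\to HF^j(\kk,\kk)\to\End_\kk^j(M)\xrightarrow{[u,\,\cdot\,]}\End_\kk^{j+1-n}(M)\to HF^{j+1}(\kk,\kk)\to\cdots
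\end{equation}

\begin{lemma}\label{L:periodic}
The element $u$ acts invertibly on $M$. The ring $HF^*(\kk,\kk)$ has an invertible element of degree $e$, and so $HF^*(E,\kk)$ is $e$-periodic for every $E$. If $e$ divides $j$, then the kernel and the cokernel of $[u,\cdot\,]$ in \eqref{E:Wang} have equal dimension, which is at least $\sum_{i=0}^{e-1}\dim M^i$.
\end{lemma}

\begin{proof}
After extending $\kk$, choose $z$ with $z^N\neq1$. The group $HF^0(\kk,\kk_z)$ is a subquotient of $H^0(L;\kk_z)\oplus H^n(L;\kk_z)=0$. The summand of $M$ on which $u$ is nilpotent is a sum of homogeneous Jordan blocks, so rescaling $u$ does not change its isomorphism class. By Lemma \ref{L:twists}(3) and Proposition \ref{P:Yoneda}, its identity would give a non-zero element of $HF^0(\kk,\kk_z)$. So this summand is zero.

The map $v\mapsto(-1)^{(n-1)\deg v}uv$ is then a graded automorphism of $M$, of degree $1-n$. Some power of it has degree $e$ modulo $N$. By periodicity, the source and target of $[u,\cdot\,]$ have equal dimension, and it is enough to compute the kernel for $j=0$. That kernel is the sum of the commutants of $u^{N/e}$ on $M^0,\ldots,M^{e-1}$.
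\end{proof}

\begin{lemma}\label{L:large}
If $N>n$, then $N=2n-2$.
\end{lemma}

\begin{proof}
The only possible differential in \eqref{E:Oh} goes from $H^n$ to $H^0$. As $\tilde L$ is non-compact, $HF^*(R,\kk)=H^*(\tilde L;\kk)\neq0$. So $M\neq0$, the unit of $HF^*(\kk,\kk)$ is non-zero, and $HF^*(\kk,\kk)=H^*(L;\kk)$. Products of total degree at most $n$ are cup products.

Since $HF^0(\kk,\kk)=\kk$, Lemma \ref{L:periodic} shows that $M$ has dimension 1 in the degrees of one residue class modulo $e$, and vanishes in the other degrees. By \eqref{E:Wang}, $HF^*(\kk,\kk)$ has one generator in each degree congruent to $0$ modulo $e$, and one in each degree congruent to $1$. Looking again at degree 0, we get $e\geq2$. The largest degree below $N$ that occurs is $N-e+1$, and it must be $n$. Thus $N=n-1+e$. Setting $m=(n-1)/e$, we must show that $m=1$.

Suppose that a prime $\ell$ divides $m$, and take $\kk=\mathbb F_\ell$. Let $x\in H^e(L;\kk)$ be invertible in Floer cohomology, and let $y\neq0$ be the reduction of the integral class $\mu/N$. Then $H^*(L;\kk)$ has basis $x^j,x^jy$, for $0\leq j\leq m$. Steenrod operations of positive degree vanish on $y$, which is pulled back from a circle. We also know that $TL\otimes\C$ is stably trivial, because it is the pullback of $TS^n\otimes\C$.

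If $\ell=2$, put $a=em/2$. Then $Sq^a(x^{m/2}y)=x^my\neq0$. So the Wu class $v_a$ is $x^{m/2}$, and $v_a^2\neq0$. But $Sq(v^2)=w(L)^2=1$ implies that $v^2=1$, which is a contradiction.

If $\ell$ is odd, then $x^2\neq0$, so $e$ is even. For $a=em/2\ell$, we have $P^a(x^{m/\ell}y)=x^my\neq0$. By Wu's theorem \cite[Section 19]{MS}, the operation $P^a$ into the top degree is multiplication by a polynomial in the Pontryagin classes of $L$. These classes vanish, which is again a contradiction.
\end{proof}

\begin{lemma}\label{L:equal}
If $N=n$, then $M(\kk)=0$ for every field $\kk$.
\end{lemma}

\begin{proof}
Now $e=1$. The groups $HF^*(R,\kk)$ vanish in degree 1, because $H^1(\tilde L)=0$, so they vanish in all degrees. Hence $H^{n-1}(\tilde L;\kk)\cong H^0(\tilde L;\kk)=\kk$. By Poincar\'e duality, $\pi$ has two ends, and so it is virtually infinite cyclic. The trivial $\mathbb Q[\pi]$-module then has a finite projective resolution. This gives $HF^*(\mathbb Q,\mathbb Q)=0$ and $M(\mathbb Q)=0$.

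The Floer complex of $F$ and $L$, with its action of $u$, is defined over $\Z$. We have shown that its cohomology is finite. Suppose that this has $\ell$-torsion. Since $u$ acts invertibly on $M(\mathbb F_\ell)$, it acts invertibly on the $\ell$-primary part, which is thus non-zero in every degree. By universal coefficients, $M(\mathbb F_\ell)$ has dimension at least 2 in every degree. Lemma \ref{L:periodic} and \eqref{E:Wang} give $\dim HF^0(\mathbb F_\ell,\mathbb F_\ell)\geq4$. This is impossible for a subquotient of $H^0(L)\oplus H^n(L)$. So the complex is acyclic over $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spheres}]
By Lemma \ref{L:large}, $N\in\{n,2n-2\}$. Let $H$ be a subgroup of $\ker\mu$. The cover $\tilde L/H$ is non-compact, so its cohomology lies in degrees $0,\ldots,n-1$. We claim that
\begin{equation}\label{E:gap}
H^j(\tilde L/H;\kk)=0\qquad\text{for }1\leq j\leq n-2\text{ and every field }\kk.
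\end{equation}
Apply \eqref{E:Oh} to $(\kk[\pi/H],\kk)$. If $N=2n-2$, there are no differentials, and the claim follows from $(n-1)$-periodicity. If $N=n$, the limit is zero by Lemma \ref{L:equal}, and the only possible differential goes from $H^{n-1}$ to $H^0$. This proves \eqref{E:gap}.

Taking $H$ cyclic and $j=1$ shows that $\ker\mu$ is trivial, so $\pi=\Z$. Then $H_{n-1}(\tilde L;\Z)=H^1_c(\tilde L;\Z)=\Z$, and $H_{n-1}(\tilde L;\kk)=\kk$ for every $\kk$. Together with \eqref{E:gap}, this shows that $\tilde L$ has the integral homology of $S^{n-1}$. So $\tilde L\simeq S^{n-1}$. As $L$ is orientable, the deck transformation has degree 1, and $L\simeq S^1\times S^{n-1}$.

A closed manifold of this homotopy type is homeomorphic to $S^1\times S^{n-1}$. This follows from geometrization for $n=3$ and from \cite[Theorem 10.7A]{FQ} for $n=4$. For $n\geq5$, the topological structure set is a point, by the surgery exact sequence and Shaneson's splitting $L_j(\Z[\Z])\cong L_j(\Z)\oplus L_{j-1}(\Z)$; see \cite{Wall}.
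\end{proof}

\subsection{Computations in dimension 3}

For the rest of the paper, $\dim Q=3$, and we reduce the $\Z/N\Z$-gradings modulo 2. The following argument is in essence that of \cite{Fukaya,EK,DamianTop}.

\begin{proposition}\label{P:product}
If $W_L\neq0$, then $L\cong S^1\times\Sigma_g$ for some $g\geq0$.
\end{proposition}

\begin{proof}
An element $\gamma$ that occurs in $W_L$ has $\mu(\gamma)=2$, and its centralizer $C$ has finite index. The only non-trivial free product in which an element of infinite order has a centralizer of finite index is $\Z/2\Z*\Z/2\Z$, and this has no non-zero map to $\Z$. So $L$ is prime, and we may assume that it is irreducible.

Since $\mu$ is even, $C=\langle\gamma\rangle\times(C\cap\ker\mu)$. Hence $\ker\mu$ is finitely generated. By Stallings' theorem, $L$ fibers over $S^1$, with a fiber $\Sigma_g$ such that $\pi_1\Sigma_g=\ker\mu$. The monodromy acts as conjugation by $\gamma$, which fixes a subgroup of finite index pointwise. Roots are unique in $\pi_1\Sigma_g$, so the monodromy acts trivially, and is isotopic to the identity.
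\end{proof}

From now on, assume that $W_L=0$.

\begin{lemma}\label{L:free}
If $P$ is a free $R$-module, then $HF^{\odd}(P,E')=0$ for all $E'$. If $P$ and $E'$ are non-zero, then $HF^*(P,E')\neq0$.
\end{lemma}

\begin{proof}
The group $H^*(L;\Hom_\kk(P,E'))$ is a product of copies of $H^*(\tilde L;E')$. Since $\tilde L$ is simply connected and non-compact, this lies in degrees 0 and 2. So \eqref{E:Oh} degenerates.
\end{proof}

Given a free resolution $P_\bullet$ of $E=E_0$, we denote its syzygies by $E_j$, so that there are exact sequences
\begin{equation}\label{E:syzygy}
0\to E_{j+1}\to P_j\to E_j\to0.
\end{equation}

\begin{lemma}\label{L:syzygy}
There are isomorphisms, natural in $E'$,
$$
HF^{\odd}(E_2,E')\cong\Ext^1_R(E_2,E')\cong\Ext^3_R(E,E').
$$
\end{lemma}

\begin{proof}
Abbreviate $H^i(L;\Hom_\kk(X,E'))$ to $h^i(X)$. We saw that $h^1(P_j)=h^3(P_j)=0$. For $j\geq1$, the group $h^3(E_j)$ is a quotient of $h^3(P_{j-1})$, so it vanishes. Thus the odd part of the first page of \eqref{E:Oh} for $(E_2,E')$ is $h^1(E_2)=\Ext_R^1(E_2,E')$.

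It remains to show that the differentials $h^2(E_2)\to h^1(E_2)\to h^0(E_2)$ vanish. Since $h^3(E_1)=0$, the map $h^2(P_1)\to h^2(E_2)$ is onto. By naturality, the first differential is zero, because $h^1(P_1)=0$. The map $h^0(E_2)\to h^0(P_2)$ is injective, so the second differential is zero, because $h^1(P_2)=0$.
\end{proof}

\section{Modules over the polynomial ring}\label{S:poly}

In this section $Q=S^3$, so $u$ has even degree. We write $M(E)=M^0(E)\oplus M^1(E)$ for the splitting by parity. Undecorated $\Hom$ and $\Ext$ groups are taken over $\kk[u]$. This ring is a principal ideal domain, so every object of $\D$ is isomorphic to its cohomology, and Proposition \ref{P:Yoneda} gives
\begin{equation}\label{E:odd}
HF^{\odd}(E,E')\cong\bigoplus_{i\in\Z/2\Z}\Hom(M^i(E),M^{i+1}(E'))\oplus\Ext^1(M^i(E),M^i(E')).
\end{equation}

\subsection{The universal local system}

\begin{lemma}\label{L:parity}
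The module $T=M(R)$ is concentrated in one parity.
\end{lemma}

\begin{proof}
By Lemma \ref{L:free} and \eqref{E:odd}, we have $\Ext^1(T^i,T^i)=0$, and there are no non-zero maps between $T^0$ and $T^1$ in either direction. By Lemma \ref{L:twists}(2), each $T^i$ is a $\Z$-graded module. We claim that a non-zero $T^i$ has a direct summand isomorphic to one of
$$
\kk[u],\qquad\kk[u^{\pm1}],\qquad\kk[u^{\pm1}]/\kk[u].
$$
Between any two of these modules there is a non-zero map in some direction, so the claim implies the lemma.

The torsion of a graded module is $u$-primary. If $T^i$ has torsion, then it has a summand $\kk[u]/(u^a)$ or $\kk[u^{\pm1}]/\kk[u]$ \cite[Theorem 9]{Kap}. The first is excluded, because it has self-extensions. If $u$ acts bijectively, then $T^i$ is a graded $\kk[u^{\pm1}]$-module, hence is free over that ring. Finally, suppose that $u$ is injective but not surjective. In some degree there is a non-zero linear functional that vanishes on the image of $u$. Extend it successively along the injections given by $u$. This defines a surjection $T^i\to\kk[u]$, which splits.
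\end{proof}

After a shift, we may assume that $T$ is even. Lemma \ref{L:free} and \eqref{E:odd} now give
\begin{equation}\label{E:orth}
\Hom(T,M^1(E))=0=\Ext^1(T,M^0(E))\qquad\text{for all }E.
\end{equation}

\subsection{The fundamental group}

\begin{proof}[Proof of Theorem \ref{T:unobstructed} when $Q=S^3$]
Suppose that $L$ has a prime summand $Y$ other than $S^3$ and $S^1\times S^2$. We choose a subgroup $H$ of the free factor $\pi_1Y\subset\pi$, a field $\kk$ and a free resolution of the $\kk[H]$-module $\kk$, as follows.
\begin{enumerate}[(a)]
\item If $Y$ is aspherical, take $H=\pi_1Y$, $\kk=\mathbb Q$ and a resolution of finite length.
\item If $\pi_1Y$ is finite, take $H$ of prime order $\ell$, $\kk=\mathbb F_\ell$ and any resolution.
\end{enumerate}
Let $U_j$ be the syzygies of this resolution. Inducing to $\pi$ gives a free resolution of $E=\kk[\pi/H]$, with syzygies $E_j=R\otimes_{\kk[H]}U_j$. In both cases,
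\begin{equation}\label{E:nonzero}
\Ext^3_R(E,\kk)=H^3(H;\kk)\neq0.
\end{equation}

The module $M(P_j)$ is a sum of copies of $T$. So \eqref{E:syzygy} gives an exact sequence
\begin{equation}\label{E:six}
0\to M^1(E_j)\to M^0(E_{j+1})\to M(P_j)\to M^0(E_j)\to M^1(E_{j+1})\to0.
\end{equation}
Fix $j\geq1$ and put $X=M^1(E_j)$, which is a summand of $\Phi(E_j)$. We claim that $X=0$. Since $X$ is a quotient of $M^0(E_{j-1})$, \eqref{E:orth} shows that both $\Hom(T,X)$ and $\Ext^1(T,X)$ vanish. Hence
\begin{equation}\label{E:invisible}
\Hom^*_\D(\Phi(P),X)=0\qquad\text{for every free }P.
\end{equation}

In case (a), $E_j$ has a finite free resolution. So \eqref{E:invisible} implies that $\Hom_\D^*(\Phi(E_j),X)=0$, and $X=0$.

In case (b), we use the $\Z$-grading. Since $\mu$ vanishes on $H$, the resolution consists of graded local systems, with $U_j\subset E_j$ in degree 0. Let $\epsilon\in HF^*(E_j,E_j)$ correspond to the projection of $\Phi(E_j)$ onto $X$, which we take to be homogeneous of degree 0. By \eqref{E:invisible}, $\epsilon$ maps to zero in $HF^*(P_j,E_j)$. So it is the image, under the connecting map of \eqref{E:syzygy}, of a class in $HF^{\odd}(E_{j+1},E_j)$. By Lemma \ref{L:twists}(2), we can take this class to have total degree $-1$.

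The module $E_{j+1}$ is a second syzygy. Lemma \ref{L:syzygy} places our class in Morse degree 1, and so in the part of $\Ext^1_R(E_{j+1},E_j)$ of internal degree $-2$. By Shapiro's lemma, that part is
$$
\Ext^1_{\kk[H]}\big(U_{j+1},(E_j)_{-2}\big).
$$
The space $(E_j)_{-2}$ is a sum of translates $\gamma U_j$ with $\mu(\gamma)\neq0$. Such a $\gamma$ is not in the finite free factor $\pi_1Y$, so $H\cap\gamma H\gamma^{-1}$ is trivial. Thus $H$ permutes the translates freely, and $(E_j)_{-2}$ is a free $\kk[H]$-module. Free $\kk[H]$-modules are injective, so the group above vanishes. Hence $\epsilon=0$, which proves the claim.

By the claim and \eqref{E:six}, the module $M(E_2)$ is even and embeds in $M(P_1)$, and $M(E_3)$ is even. Therefore
$$
\Ext^1_R(E_2,E_3)\cong HF^{\odd}(E_2,E_3)\cong\Ext^1(M(E_2),M(E_3))
$$
is a quotient of $\Ext^1(M(P_1),M(E_3))$, which is zero by \eqref{E:orth}. So \eqref{E:syzygy} splits for $j=2$, and $E_2$ is projective. This contradicts \eqref{E:nonzero}.
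\end{proof}

\section{Modules over the group ring}\label{S:group}

In this section $Q$ is aspherical, so $\kk[G]$ has global dimension 3. The length filtration on morphisms of $A_\infty$-modules, together with Proposition \ref{P:Yoneda}, gives a natural spectral sequence
\begin{equation}\label{E:ss}
\Ext^j_{\kk[G]}(M(E),M(E'))\Longrightarrow HF^*(E,E'),\qquad0\leq j\leq3.
\end{equation}

\subsection{Comparison of third cohomology groups}

\begin{lemma}\label{L:exact}
The modules $M(E)$ all lie in the same parity, and $M(E)\neq0$ if $E\neq0$. In particular, $M$ is an exact functor.
\end{lemma}

\begin{proof}
The local system $P=R\otimes\kk[G]$ is free over $R$. By Lemma \ref{L:twists}(1), $M(P)=M(R)\otimes\kk[G]$ is free over $\kk[G]$. So \eqref{E:ss} gives $HF^*(P,E)=\Hom_\kk(M(R),M(E))$. By Lemma \ref{L:free}, this space is even and non-zero for every $E\neq0$, including $E=R$.
\end{proof}

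It follows that the only possible differential in \eqref{E:ss} goes from $\Ext^0$ to $\Ext^3$. So $HF^{\odd}$ is an extension of $\Ext^1$ by a quotient of $\Ext^3$.

\begin{proposition}\label{P:compare}
Let $E$ be any local system, let $E'$ be a finite dimensional one, and let $V$ be a $G$-module. For $j\geq3$, there are isomorphisms, natural in $V$,
$$
\Ext^j_R(E,E'\otimes V)\cong\Ext^j_{\kk[G]}(M(E),M(E')\otimes V).
$$
\end{proposition}

\begin{proof}
If $P$ is free, then Lemma \ref{L:free} implies that $\Ext^1_{\kk[G]}(M(P),M(E')\otimes V)=0$ for every $V$. Since $M(E')$ is finite dimensional, this says that $M(P)\otimes M(E')^\vee$ is projective. So $\Ext^i_{\kk[G]}(M(P),M(E')\otimes V)=0$ for all $i\geq1$. As $M$ is exact, we can shift dimensions along \eqref{E:syzygy} on both sides, and it is enough to treat $j=3$. We have
$$
\Ext^i_{\kk[G]}(M(E_2),M(E')\otimes V)\cong\Ext^{i+2}_{\kk[G]}(M(E),M(E')\otimes V)\qquad\text{for }i\geq1,
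$$
which vanishes for $i=3$. Hence $HF^{\odd}(E_2,E'\otimes V)\cong\Ext^3_{\kk[G]}(M(E),M(E')\otimes V)$. Now apply Lemma \ref{L:syzygy}.
\end{proof}

\begin{corollary}\label{C:torsion}
The group $\pi$ is torsion-free.
\end{corollary}

\begin{proof}
If $H\subset\pi$ has prime order $\ell$, take $\kk=\mathbb F_\ell$, $E=\kk[\pi/H]$, $E'=V=\kk$ and $j=4$. We get $H^4(H;\mathbb F_\ell)=0$, which is false.
\end{proof}

\subsection{The aspherical summands}

By Corollary \ref{C:torsion}, we can write
$$
L\cong Y_1\#\cdots\#Y_r\,\#\,k(S^1\times S^2),
$$
where the $Y_i$ are aspherical. Let $H_i=\pi_1Y_i\subset\pi$. From now on, $\kk=\C$.

\begin{proposition}\label{P:summand}
We have $r=1$, and $\rho\colon H_1\to G$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $E$ and $E'$ be finite dimensional. In degree 3, the cohomology of $\pi$ is the sum of the cohomologies of the $H_i$. For $H_i$ and for $G$, Poincar\'e duality identifies $H^3$ with coinvariants. Apply Proposition \ref{P:compare} with $j=3$ and $V=\C[G]$. By naturality with respect to right multiplication on $V$, we get an isomorphism of $G$-modules
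\begin{equation}\label{E:induced}
\bigoplus_{i=1}^r\C[G]\otimes_{\C[H_i]}\Hom_\C(E,E')\cong\Hom_\C(M(E),M(E')).
\end{equation}
Take first $E=E'=\C$, and write $m=\dim M(\C)>0$. We find that $r\geq1$, that each $\rho(H_i)$ has finite index $d_i$ in $G$, and that
\begin{equation}\label{E:square}
d_1+\cdots+d_r=m^2.
\end{equation}

Let $G'\subset G$ be a normal subgroup of finite index that is contained in all the $\rho(H_i)$. Fix $g\in G'$ and a finite quotient $\Gamma$ of $\pi$. We claim that all the elements of $\bigcup_i\big(H_i\cap\rho^{-1}(g)\big)$ have conjugate images in $\Gamma$.

To see this, let $E$ and $E'$ be irreducible representations of $\Gamma$, and take the trace of $g$ on both sides of \eqref{E:induced}. On the left, we get a sum over $i$ and over $x\in G/\rho(H_i)$. Each term is the average of $\overline{\chi_E}\chi_{E'}$ over the image in $\Gamma$ of $H_i\cap\rho^{-1}(x^{-1}gx)$. So there is a function $\nu\geq0$ on $\Gamma$, which does not depend on $E$ and $E'$ and is positive on the images of the elements in the claim, such that
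$$
\sum_{\gamma\in\Gamma}\nu(\gamma)\,\overline{\chi_E(\gamma)}\,\chi_{E'}(\gamma)=\chi_{M(E)}(g^{-1})\,\chi_{M(E')}(g).
$$
View both sides as matrices indexed by $(E,E')$. The right side has rank at most 1. Since the character table is invertible, the rank of the left side is the number of conjugacy classes that meet the support of $\nu$. This proves the claim.

Fundamental groups of closed 3-manifolds are residually finite. So the claim for $g=1$ shows that $\rho$ is injective on each $H_i$. Now take $g\neq1$ in $G'$, and suppose that $r\geq2$. Let $g_1\in H_1$ and $g_2\in H_2$ map to $g$. There is a finite quotient of $\pi$ in which $g_1$ is non-trivial and the free factor $H_2$ dies. There $g_1$ and $g_2$ are not conjugate, which contradicts the claim. Hence $r=1$.

As $Q$ is aspherical, the degree of $L\to Q$ is determined by $\rho$, and it equals $\pm d_1$. Up to sign, it is also the Euler characteristic of $M(\C)$, which is $\pm m$ by Lemma \ref{L:exact}. So \eqref{E:square} reads $d_1=d_1^2$, and $d_1=1$.
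\end{proof}

\subsection{The number of handles}

\begin{proof}[Proof of Theorem \ref{T:unobstructed} when $Q$ is aspherical]
Closed aspherical 3-manifolds are determined by their fundamental groups. So Proposition \ref{P:summand} gives $L\cong Q\,\#\,k(S^1\times S^2)$, with a projection of degree $\pm1$. Its proof also shows that $M(\C)$ is a line. Thus \eqref{E:ss} for $(\C,\C)$ starts from $H^*(Q;\C)$, and it degenerates because the identity survives. Hence
$$
\dim HF^*(\C,\C)=2+2b_1(Q).
$$

We compute this number again using \eqref{E:Oh}. No differential hits the unit. Let $d$ be the differential of degree $-1$ on $H^*(L;\C)$, which is zero if $N>2$. It is a derivation of the cup product, and it vanishes on $H^1$. For $a\in H^1$ and $c\in H^3$, we get $a\cdot dc=\pm d(ac)=0$. So $d$ also vanishes on $H^3$, and
$$
\dim HF^*(\C,\C)=2+2\big(b_1(Q)+k\big)-2\rank(d\colon H^2\to H^1).
$$
Therefore $k$ is the rank of $d\colon H^2\to H^1$. By Poincar\'e duality, this is the rank of the bilinear form $(a,b)\mapsto\int_Lda\cdot b$ on $H^2(L;\C)$. Since
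$$
0=d(ab)=da\cdot b+db\cdot a,
$$
the form is skew-symmetric, and so $k$ is even.
\end{proof}

\end{document}
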